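\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Completing the Hierarchy of Entropy Production Bounds for Partially Observed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A steady state can dissipate in places that an experiment does not resolve. For a Markov network with only a few visible states, Bisker, Polettini, Gingrich and Horowitz [{\it J. Stat. Mech.} 093210 (2017)] ranked two lower bounds on the entropy production. Later work raised them to the relative entropy rate between the observed trajectory and its reverse. We show that this rate is strictly suboptimal whenever it improves on those two bounds, and we characterize the optimum. We first derive a stronger explicit bound from the complete monotonicity of the overlap between forward and reversed hidden paths. On the four-state network of Bisker {\it et al} at stalling, a closed form of it recovers $87\%$ of the dissipation, against less than $5\%$ for the relative entropy rate. We then construct finite convex programs, each a lower bound for any number of hidden states, that converge to the largest value any statistical procedure can certify. Under a positivity condition on the data, automatic for one visible state, this limit equals the least dissipation among all finite networks that reproduce the observations exactly.
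\end{abstract}

\maketitle

\section{Introduction}

Entropy production measures the cost of holding a system away from equilibrium~\cite{Seifert2012}. Evaluating it calls for the flux through every link of the underlying network, while an experiment typically resolves only a handful. One therefore looks for lower bounds that can be computed from the visible part and that hold whatever the hidden part may be~\cite{Seifert2026}.

Two strategies have been pursued. The first measures the irreversibility of the record itself. Bisker {\it et al}~\cite{Bisker2017} proved that the passive partial entropy production $\Sigma^{\rm pp}$~\cite{Shiraishi2015} never exceeds the informed one $\Sigma^{\rm ip}$~\cite{Polettini2017}. Waiting times improve on both~\cite{Martinez2019,vanderMeer2022,Harunari2022}, and excursions into the hidden states are a natural way to organize them~\cite{Gu2026b,Fiusa2026}. The strongest bound of this kind is the Kullback--Leibler rate $\Sigma^{\rm kl}$ between the observed trajectory and its reverse, given in excursion form by Gu~\cite{Gu2026b}. Such bounds do not exhaust the data. They vanish for a time-symmetric record, and the thermodynamic uncertainty relation~\cite{Barato2015,Horowitz2017} can exceed the waiting-time bound~\cite{Gu2026a}, even by an arbitrary factor~\cite{vanderMeer2026}.

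The second strategy minimizes the dissipation over models that fit the data. The infimum over all finite networks, $\Sigma^{\rm min}$, is by construction the best possible bound. However, the problem is not convex in the rates and the number of hidden states is unlimited. It has been treated numerically, for a few statistics or a prescribed number of states~\cite{Skinner2021a,Skinner2021b,Ehrich2021,Nitzan2023}. The work closest to ours is that of Aznagulov~\cite{Aznagulov2026}, who proved that the minimum is attained and lower semicontinuous at fixed state count. He represented it by observable certificates when each state carries a penalty, and left the corresponding statement without a penalty unproved. He also obtained a size-independent bound from the relative entropy between a dwell-time density and the completely monotone densities, which are the ones allowed at equilibrium~\cite{Tu2008}. On his test family, the tabulated lower and upper bounds differ by factors between $27$ and $58$.

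Here we join the two strategies into one chain,
\begin{equation}\label{chain}
\Sigma^{\rm pp}\le\Sigma^{\rm ip}\le\Sigma^{\rm kl}\le\Sigma^{\rm cm}\le\Sigma^{(1)}\le\Sigma^{(2)}\le\cdots\to\Sigma^{\rm opt}\le\Sigma^{\rm min}\le\Sigma ,
\end{equation}
where $\Sigma$ is the true entropy production rate. The first two inequalities are known. The bound $\Sigma^{\rm cm}$ is explicit, and combines the observed irreversibility with time-symmetric information. Each further level $\Sigma^{(\ell)}$ requires only finite convex programs. Their limit $\Sigma^{\rm opt}$ cannot be exceeded by any valid confidence bound, and it equals $\Sigma^{\rm min}$ under a simple condition on the data.

\Sref{sec:setup} fixes the model and recalls the known bounds. We derive $\Sigma^{\rm cm}$ in \sref{sec:cm} and the convergent hierarchy in \sref{sec:hier}. \Sref{sec:exact} identifies its limit with $\Sigma^{\rm min}$. Two solvable examples are treated in \sref{sec:ex}, and \sref{sec:disc} lists what remains open. The longer derivations are given in full in the Appendices.

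\section{Setup}\label{sec:setup}

We first specify what the observer measures. We then describe the hidden part of the network in a form that can be modified and recombined.

\subsection{Model system}

Consider a stationary Markov jump process on a finite connected network. The rate for $j\to i$ is $w_{ij}$, and it is positive exactly when $w_{ji}$ is. In terms of the stationary probabilities $\pi_i$ and the fluxes $q_{ij}=w_{ij}\pi_j$,
\begin{equation}
\Sigma=\sum_{i<j}\Psi(q_{ij},q_{ji}),\qquad \Psi(x,y)=(x-y)\ln\frac xy ,
\end{equation}
with $\Psi(0,0)=0$ and $\Psi=\infty$ if exactly one argument vanishes. Since $\Psi$ is convex and homogeneous, merging fluxes never increases it. This is the log-sum inequality. We fix an arbitrary unit of time throughout.

The observer resolves a connected set $V$ of $M$ states, denoted $a,b$. The remaining states form a nonempty hidden set $H$ and all give the same signal. The setting of~\cite{Bisker2017} is $V=\{1,2\}$, and $M=1$ is allowed. Let $n_{ba}(t)\,dt$ be the stationary rate of excursions that leave $a$ for $H$ and first return to $V$ at $b$, after a time in $[t,t+dt]$. We call the matrix $n(t)$ the excursion kernel and write
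\begin{equation}
\|n\|=\sum_{a,b}\int_0^\infty|n_{ab}(t)|\,dt,\qquad \nu=\|n\| .
\end{equation}
The observed process is semi-Markov, and knowing its law is equivalent to knowing $\pi_a$, $q_{ab}$ and $n$. For a single link, the waiting times between visible transitions already determine these data~\cite{Gu2026b}. Tuning the visible rates, as in~\cite{Polettini2017}, adds nothing to them, because $n_{ba}/\pi_a$ does not depend on those rates.

Our lower bounds also hold if each visible symbol stands for several states. Merging those states, by adding their probabilities and fluxes, preserves the data and does not increase $\Sigma$ (cf.~\cite{Skinner2021b}).

\subsection{Hidden modules}

A {\it module} is a triple $(A,B,C)$ of matrices of sizes $H\times H$, $H\times V$ and $V\times H$, for some finite set $H$. The matrix $A$ is stable, meaning that its eigenvalues have negative real parts. Its off-diagonal entries and all entries of $B$ and $C$ are nonnegative. Links are two-way: $A_{ij}>0\Leftrightarrow A_{ji}>0$ and $B_{ia}>0\Leftrightarrow C_{ai}>0$. Components of $H$ with no link to $V$ are discarded. An excursion $\gamma$ from $a$ to $b$ that visits $i_1,\dots,i_N$ for times $\tau_1,\dots,\tau_N$ has the weight
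\begin{equation}
\N[\gamma]=C_{bi_N}A_{i_Ni_{N-1}}\cdots A_{i_2i_1}B_{i_1a}\,\exp\Big(\sum_l A_{i_li_l}\tau_l\Big).
\end{equation}
With $\tilde\N[\gamma]$ the weight of the reversed excursion, the kernel and the cost of the module are
\begin{equation}\label{cost}
n(t)=Ce^{At}B,\qquad \E=\int\N\ln\frac{\N}{\tilde\N}=\frac12\int\Psi(\N,\tilde\N),
\end{equation}
where the integrals run over all excursions.

The hidden part of a network is a module, with $A$ the hidden block of the generator, $B_{ia}=q_{ia}$ and $C_{ai}=w_{ai}$. Its cost is the entropy production of all links that touch $H$. Conversely, any module with the same kernel can replace it without changing the observed law (\ref{app:mod}). Hence
\begin{equation}
\Sigma=\Sigma^{\rm pp}+\E,\qquad \Sigma^{\rm min}=\Sigma^{\rm pp}+E(n),
\end{equation}
where $\Sigma^{\rm pp}=\sum_{a<b}\Psi(q_{ab},q_{ba})$ and $E(n)$ is the infimum of $\E$ over modules with kernel $n$. Placing modules side by side, or rescaling $B$, gives
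\begin{equation}\label{subadd}
E(n+n')\le E(n)+E(n'),\qquad E(cn)=cE(n)\quad(c>0).
\end{equation}

Let $-\lambda_0$ be the largest real part of an eigenvalue of $A$. By the Perron--Frobenius theorem, applied to each component of $H$, the matrix $e^{\lambda_0t}n(t)$ converges exponentially to a nonzero limit $R$. Both $\lambda_0$ and $R$ are therefore fixed by the data.

\subsection{Known bounds}

Applying the log-sum inequality to \eqref{cost} at fixed endpoints and duration, and then at fixed endpoints only, yields
\begin{align}
\Sigma^{\rm kl}&=\Sigma^{\rm pp}+\sum_{a<b}\int_0^\infty\Psi(n_{ab},n_{ba})\,dt,\\
\Sigma^{\rm ip}&=\Sigma^{\rm pp}+\sum_{a<b}\Psi(N_{ab},N_{ba}),\qquad N_{ba}=\int_0^\infty n_{ba}\,dt ,
\end{align}
with $\Sigma^{\rm ip}\le\Sigma^{\rm kl}\le\Sigma$. For one link, $N_{ba}/\pi_a$ is the effective rate $r_{ba}$ of~\cite{Bisker2017}, and the second line is the informed partial entropy production. The first line is the bound of~\cite{Gu2026b}, where it is shown to dominate those of~\cite{vanderMeer2022,Harunari2022}.

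\section{Entropy production beyond the observed irreversibility}\label{sec:cm}

The bound $\Sigma^{\rm kl}$ is exact only if the endpoints and duration of an excursion determine the ratio $\N/\tilde\N$. The data can rule this out, and we now quantify by how much.

\subsection{Completely monotone bound}

Define $\phi(\beta)=2\sqrt{1-\beta^2}\,{\rm arccosh}(1/\beta)$ on $[0,1]$, with $\phi(0)=\infty$. Setting $\beta=1/\cosh\xi$ gives
\begin{equation}
\phi=2\xi\tanh\xi,\qquad \phi'(\beta)=-2\Big(\cosh\xi+\frac{\xi}{\sinh\xi}\Big).
\end{equation}
The bracket equals $2$ at $\xi=0$, and its derivative $\cosh\xi\,(\sinh\xi\cosh\xi-\xi)/\sinh^2\xi$ is positive. Thus $\phi$ is convex and $\phi'\le-4$. The function $\Phi(x,y)=x\,\phi(y/x)$, with $\Phi(0,0)=0$, is then convex, homogeneous and lower semicontinuous on $0\le y\le x$. Substituting $x/y=e^{2\xi}$ shows that
\begin{equation}\label{PsiPhi}
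\frac12\Psi(x,y)=\Phi\Big(\frac{x+y}2,\sqrt{xy}\Big).
\end{equation}

Introduce the observable means $\bar n_{ab}=(n_{ab}+n_{ba})/2$ and $g_{ab}=\sqrt{n_{ab}n_{ba}}$. Let $h_{ba}(t)$ be the hidden overlap, the integral of $(\N\tilde\N)^{1/2}$ over excursions from $a$ to $b$ of duration $t$. Jensen's inequality applied to \eqref{cost} and \eqref{PsiPhi}, and the Cauchy--Schwarz inequality, give
\begin{equation}\label{jensen}
\E\ge\sum_{a,b}\int_0^\infty\Phi(\bar n_{ab},h_{ab})\,dt,\qquad 0\le h_{ab}\le g_{ab}.
\end{equation}
Replacing $h$ by $g$ returns exactly $\Sigma^{\rm kl}-\Sigma^{\rm pp}$.

The overlap obeys a further constraint. The weight $(\N\tilde\N)^{1/2}$ belongs to the triple $(\bar A,\bar B,\bar B^{\sf T})$, where $\bar A_{ii}=A_{ii}$, $\bar A_{ij}=\sqrt{A_{ij}A_{ji}}$ for $i\ne j$, and $\bar B_{ia}=\sqrt{B_{ia}C_{ai}}$. The matrix $\bar A$ is symmetric; it is the tilted generator of Lebowitz and Spohn~\cite{Lebowitz1999} at its symmetry point. Its spectral decomposition gives
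\begin{equation}
h(t)=\bar B^{\sf T}e^{\bar At}\bar B=\sum_k e^{-\mu_kt}\,v_kv_k^{\sf T}
\end{equation}
with real vectors $v_k$. Every term that appears has $\mu_k>0$, because $h\le g$ decays. Call a scalar function on $(0,\infty)$ completely monotone if it has the form $\int_{[0,\infty)}e^{-\lambda t}\rho(d\lambda)$ with $\rho\ge0$. Call a symmetric matrix function $h$ completely monotone if $f^{\sf T}hf$ is so for every real vector $f$. The overlap thus has this property however strongly the network is driven.

Let $\mathcal M$ be the set of completely monotone matrix functions with $0\le h_{ab}\le g_{ab}$. It is convex and depends only on the data. Minimizing \eqref{jensen} over it, we obtain
\begin{equation}\label{cm}
\Sigma\ge\Sigma^{\rm cm}\equiv\Sigma^{\rm pp}+\inf_{h\in\mathcal M}\sum_{a,b}\int_0^\infty\Phi(\bar n_{ab},h_{ab})\,dt
\ \ge\ \Sigma^{\rm kl}+4\inf_{h\in\mathcal M}\|g-h\| ,
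\end{equation}
where the last step uses $\phi'\le-4$. This is our first main result.

Complete monotonicity survives limits (\ref{app:cons}), so $\Sigma^{\rm cm}>\Sigma^{\rm kl}$ unless $g$ is itself completely monotone. For $M=1$, the bound vanishes exactly when some equilibrium network reproduces the data. Indeed, a completely monotone scalar kernel of the form \eqref{cost} is a finite positive sum of exponentials, and one hidden state per term realizes it at zero cost.

A distance from complete monotonicity was first turned into a bound, to our knowledge, in~\cite{Aznagulov2026}, by comparing the process with a reversible one. Equation \eqref{cm} instead uses a pointwise minorant of the matrix $g$, and its correction adds to $\Sigma^{\rm kl}$.

\subsection{Closed form}

For $h\in\mathcal M$, the sum $\sum_{ab}h_{ab}$ is completely monotone and of order $e^{-\lambda_0t}$ at long times. It therefore contains no decay rate below $\lambda_0$, and
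\begin{equation}
\sum_{a,b}h_{ab}(t)\le g_0\,e^{-\lambda_0t},\qquad g_0=\sum_{a,b}\sqrt{n_{ab}(0)\,n_{ba}(0)} .
\end{equation}
One more use of Jensen's inequality in \eqref{cm} gives
\begin{equation}\label{closed}
\Sigma\ge\Sigma^{\rm cm}\ge\Sigma^{\rm pp}+\nu\,\phi(\beta_0),\qquad \beta_0=\min\Big\{1,\frac{g_0}{\lambda_0\nu}\Big\}.
\end{equation}
Beyond $\Sigma^{\rm pp}$, this needs three numbers: the rate of excursions, their density at zero duration, and the decay rate of their tail. An upper estimate of $g_0$ and a lower estimate of $\lambda_0$ keep it valid.

\section{A convergent hierarchy}\label{sec:hier}

We now ask how far any bound can go. Finite data cannot separate a kernel from its close neighbors, so the natural target is
\begin{equation}
\Sigma^{\rm opt}=\Sigma^{\rm pp}+\bar E(n),\qquad \bar E(n)=\inf\ \liminf_{j\to\infty}\E_j .
\end{equation}
The infimum runs over sequences of modules, of unrestricted size, whose kernels $n^j$ converge weakly to $n$, that is, against every bounded continuous function of $t$. Constant sequences show that $\Sigma^{\rm opt}\le\Sigma^{\rm min}$.

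\subsection{Convex programs}

The obstacle to convexity is that the kernel depends nonlinearly on the fluxes. We remove it by labelling each hidden state with the future that it predicts, an idea familiar from computational mechanics~\cite{Crutchfield1989}. Consistency between labels is linear in the fluxes, and merging states with the same label does not increase the cost. A related reduction, at fixed exit rates within a special class of models, is used in~\cite{Aznagulov2026} to find upper bounds.

At level $\ell=1,2,\dots$, set $\Lambda=\ell$, $m=\ell^2$ and $\epsilon=\ell^{-5}$. Let $P_k(x)=e^{-x}x^k/k!$. The level uses only $\nu$ and the averages
\begin{equation}\label{d}
d_{ba}(k)=\int_0^\infty n_{ba}(t)P_k(\Lambda t)\,dt,\qquad 1\le k\le m ,
\end{equation}
which count the excursions during which a Poisson clock of rate $\Lambda$ ticks $k$ times.

A {\it label} is an array $u(b,k)\in\{0,\epsilon,2\epsilon,\dots,1\}$ with $b\in V$ and $1\le k\le m$. It stands for the probability of exiting to $b$ after $k$ steps. For a label, define the shift by $u^+(b,1)=0$ and $u^+(b,k)=u(b,k-1)$. For a visible state, put $a^+(b,k)=\delta_{ab}\delta_{k1}$.

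The unknowns are fluxes $Q_{vu}\ge0$ from $u$ to $v$. Here $u$ and $v$ are labels or visible states, not both visible, and $u=v$ is allowed. With $Q_u=\sum_vQ_{vu}$, let
\begin{equation}\label{prog}
E_\ell=\inf_Q\ \frac12\sum_{u,v}\Psi(Q_{uv},Q_{vu})
\end{equation}
subject to the following constraints, for every label $u$ and all $a,b,k$:
\begin{align}
&\sum_vQ_{uv}=Q_u,\label{c1}\\
&\Big|\sum_vQ_{vu}\big[v^+(b,k)-u(b,k)\big]\Big|\le\epsilon\,Q_u,\label{c2}\\
&\Big|\sum_{{\rm labels}\ v}Q_{va}\,v(b,k)-d_{ba}(k)\Big|\le2\epsilon\nu,\label{c3}\\
&\sum_aQ_a\le\nu .\label{c4}
\end{align}
They express stationarity, consistency of the predictions, and agreement with the data. There are finitely many variables, the constraints are linear and the objective is convex. The number of hidden states of the true network appears nowhere.

\subsection{Convergence and optimality}

For the kernel of any finite network, we prove in \ref{app:conv} that
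\begin{equation}\label{conv}
E_\ell\le\bar E(n)\quad\text{for every }\ell,\qquad \lim_{\ell\to\infty}E_\ell=\bar E(n).
\end{equation}
The inequality follows by sampling a module with the clock and merging its states by label. The limit follows by turning a nearly optimal $Q$ back into a module. That construction also supplies modules with
\begin{equation}\label{strong}
\E_j\to\bar E(n),\qquad \|(1+t)(n^j-n)\|\to0 .
\end{equation}
Since $\Sigma^{\rm cm}\le\Sigma^{\rm opt}$ (\ref{app:cons}), the running maxima
\begin{equation}
\Sigma^{(\ell)}=\max\{\Sigma^{\rm cm},\ \Sigma^{\rm pp}+E_1,\ \dots,\ \Sigma^{\rm pp}+E_\ell\}
\end{equation}
increase to $\Sigma^{\rm opt}$. This establishes \eqref{chain}, our second main result. It has three consequences, all proved in \ref{app:cons}.

First, no inference procedure can certify more. Let $\hat\Sigma$ be any statistic of the observed trajectory on a finite window, such that ${\rm Prob}(\hat\Sigma>\Sigma)\le\alpha$ for every finite network. Then, for every finite network,
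\begin{equation}\label{stat}
{\rm Prob}(\hat\Sigma>\Sigma^{\rm opt})\le\alpha .
\end{equation}

Second, $\Sigma^{\rm opt}$ dominates the thermodynamic uncertainty bound of every observed current, on every time window. It thus lies above both of the estimators that were shown to be unordered in~\cite{Gu2026a,vanderMeer2026}.

Third, the observed irreversibility is optimal only where waiting times bring no gain:
\begin{equation}\label{strict}
\Sigma^{\rm kl}>\Sigma^{\rm ip}\quad\Longrightarrow\quad\Sigma^{\rm opt}>\Sigma^{\rm kl}.
\end{equation}
In that case a finite level of the hierarchy is already strictly above $\Sigma^{\rm kl}$.

\section{The limit can be realized by exact models}\label{sec:exact}

The networks that approach $\Sigma^{\rm opt}$ fit the data only approximately. An exact fit could conceivably cost a finite amount more, since the approximants may have ever more states, faster rates and rarer traps.

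Call the kernel {\it regular} if
\begin{equation}\label{reg}
n_{ab}(0)>0\quad\text{and}\quad R_{ab}=\lim_{t\to\infty}e^{\lambda_0t}n_{ab}(t)>0\qquad\text{for all }a,b .
\end{equation}
This is a condition on the data alone. It always holds for $M=1$. It also holds if the hidden states are connected and any two visible states share a hidden neighbor, as in the four-state network of~\cite{Bisker2017}. Our third main result is that, for a regular kernel,
\begin{equation}\label{nogap}
\lim_{\ell\to\infty}\Sigma^{(\ell)}=\Sigma^{\rm opt}=\Sigma^{\rm min}.
\end{equation}
No function of the observed law, continuous or not, is then a better universal lower bound.

The proof, in \ref{app:exact}, starts from a cheap approximate module. We remove its slow tails and fast rates without increasing the cost. We then attach further modules that supply exactly the missing part of the kernel, at a total cost that tends to zero.

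Equation \eqref{nogap} shows that $E$ is lower semicontinuous at every regular kernel, with no restriction on the number of states and no penalty for them. For this class of observations, it provides a closure theorem of the kind left open in~\cite{Aznagulov2026}.

\section{Examples}\label{sec:ex}

The numbers we derive below are evaluations of closed formulas. No simulation or numerical optimization is involved.

\subsection{Four-state network at stalling}

The network of~\cite{Bisker2017} has the visible link $1-2$ and the hidden rates $w_{14}=2$, $w_{41}=7$, $w_{23}=4$, $w_{32}=10$, $w_{24}=6$, $w_{42}=1$, $w_{34}=5$, $w_{43}=8$. When the visible current stalls, $\pi=(8,28,35,28)/99$ and
\begin{equation}
\Sigma=\tfrac{140}{99}\ln24\approx4.494 .
\end{equation}
Both partial entropy productions vanish there, as does the uncertainty bound for the visible current. From the kernel in \ref{app:ex},
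\begin{equation}
\nu=\tfrac{28}{99}\cdot13,\qquad g_0=\tfrac{28}{99}\,(50+4\sqrt6),\qquad\lambda_0=\tfrac12(25-\sqrt{161}),
\end{equation}
so that $\beta_0\approx0.7472$. The closed form \eqref{closed} gives
\begin{equation}
\Sigma^{\rm cm}>3.91 ,
\end{equation}
which is $87\%$ of the true value. By comparison, \ref{app:ex} shows that $\Sigma^{\rm kl}<0.2$. It also shows that the variance bound of Skinner and Dunkel~\cite{Skinner2021b}, applied to the time spent hidden, is below $3.1$.

\subsection{A ring with a time-symmetric record}

Take three states on a ring, with forward rate $1$, backward rate $p<1$, and one visible state. This is the test family of~\cite{Aznagulov2026}. The record is time-symmetric, so $\Sigma^{\rm kl}=0$, while $\Sigma=(1-p)\ln(1/p)$. Here $\nu=(1+p)/3$, $g_0=2p/3$ and $\lambda_0=1+p-\sqrt p$. Hence
\begin{equation}\label{ring}
\frac{1+p}{3}\,\phi\left(\frac{2p}{(1+p)(1+p-\sqrt p)}\right)\le\Sigma^{\rm min}\le(1-p)\ln\frac1p .
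\end{equation}
As $p\to1$, the argument of $\phi$ is $1-\frac38(1-p)^2$ to leading order, and both sides behave as $(1-p)^2$. The least dissipation is therefore
\begin{equation}
\Sigma^{\rm min}=(1-p)^2\,[1+o(1)] .
\end{equation}
This fixes the constant in the scaling reported in~\cite{Aznagulov2026}. As $p\to0$, the left side of \eqref{ring} behaves as $\frac23\ln(1/p)$, so $\Sigma^{\rm min}$ diverges logarithmically. Table~\ref{tab} gives intermediate values. The variance bound of~\cite{Skinner2021b} is also nonzero here, but it is defined numerically and we do not tabulate it.

\begin{table}[h]
\caption{\label{tab}Bounds on $\Sigma^{\rm min}$ for the ring. The second column is the larger of the two lower bounds listed in~\cite{Aznagulov2026}. The last is the cost of the cheapest exact realization listed there.}
\begin{center}
\begin{tabular}{llll}
\hline
$p$ & Lower bound in~\cite{Aznagulov2026} & Lower bound \eqref{ring} & Upper bound\\
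\hline
$0.05$ & $0.1025$ & $1.982$ & $2.737$\\
$0.5$ & $0.00594$ & $0.3280$ & $0.3466$\\
$0.8$ & $0.00079$ & $0.04435$ & $0.04463$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Discussion}\label{sec:disc}

A record carries evidence of dissipation in two ways. It may differ from its own reverse, and its time-symmetric part may have a shape that equilibrium cannot produce. The bound $\Sigma^{\rm cm}$ accounts for both in one formula, and in our examples the second effect dominates. The programs \eqref{prog} then recover, in the limit, all the dissipation that the record can certify.

These results have limits. The number of labels grows very rapidly with $\ell$, and we have no rate of convergence. The hierarchy therefore settles what can be inferred, while \eqref{cm} and \eqref{closed} are the forms meant for use. The closed form requires estimates at short and long times, which may be hard to obtain from a short record. We have not shown that a single finite network attains $\Sigma^{\rm min}$.

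Finally, \eqref{chain}, \eqref{stat} and \eqref{strict} hold for the kernel of every finite network, but we have proved $\Sigma^{\rm opt}=\Sigma^{\rm min}$ only for regular kernels. Whether a gap can open otherwise, for instance when two visible states have no common hidden neighbor, remains open. So does the corresponding question for observations in which no state is ever resolved.

\clearpage
\appendix

\section{Properties of modules}\label{app:mod}

\subsection{Modules and networks}

Call a module {\it conservative} if $\one^{\sf T}A+\one^{\sf T}C=0$, so that $A$ and $C$ are the rates of a process absorbed in $V$. Any module can be put in this form. The vector $y^{\sf T}=\one^{\sf T}C(-A)^{-1}$ is positive, and with $D={\rm diag}(y)$ the triple $(DAD^{-1},DB,CD^{-1})$ is conservative and has the same weights $\N$.

For a conservative module, define $\pi_H=(-A)^{-1}B\one$ and the fluxes $q_{ij}=A_{ij}\pi_j$, $q_{ia}=B_{ia}$, $q_{ai}=C_{ai}\pi_i$. They are balanced at every hidden state. Each visit to a hidden state $i$ contributes one factor $1/\pi_i$ to both $\N$ and $\tilde\N$. So $\N/\tilde\N$ is the product of $q_{ij}/q_{ji}$ over the jumps $j\to i$ of the excursion. The $\N$-integral of the number of such jumps is $q_{ij}$. Therefore $\E$ is the sum of $\Psi(q_{ij},q_{ji})$ over the links of the module.

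The kernel fixes the flux from $a$ into $H$, which is $\sum_bN_{ba}$, and the flux back, which is $\sum_bN_{ab}$. It also fixes the hidden probability $\one^{\sf T}\pi_H=\|t\,n\|$. Any module with kernel $n$, attached with rates $w_{ia}=B_{ia}/\pi_a$, thus gives a normalized steady state with the same observed law.

\subsection{Operations that do not increase the cost}

{\it Damping}, $A\to A-\eta$ with $\eta>0$, multiplies the weight of an excursion of duration $t$ by $e^{-\eta t}$. {\it Deleting} hidden states, by removing their rows and columns, multiplies it by $0$ or $1$. Both factors are at most one and are invariant under reversal. By \eqref{cost}, neither operation increases $\E$.

{\it Sampling} at rate $\Lambda$ is the map
\begin{equation}
(A,B,C)\to(AG,\ GB,\ CG),\qquad G=\Lambda(\Lambda-A)^{-1},\qquad AG=\Lambda(G-1).
\end{equation}
It preserves conservativeness. The new excursions are obtained from the old as follows. Read the state at the ticks of a Poisson clock of rate $\Lambda$, discard excursions without a tick, and hold each reading for an independent exponential time of rate $\Lambda$. Indeed, the readings $i_1,\dots,i_k$ have the weight
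\begin{equation}
\Lambda^{-1}(CG)_{bi_k}G_{i_ki_{k-1}}\cdots G_{i_2i_1}(GB)_{i_1a},
\end{equation}
which is their weight in the new module, viewed as a chain that steps at rate $\Lambda$. This random map commutes with reversal, so by the log-sum inequality it does not increase $\E$.

With $d(k)$ defined by \eqref{d} for all $k\ge1$, the new kernel and its Laplace transform are
\begin{equation}\label{S}
S_\Lambda n(t)=\sum_{k\ge1}d(k)\,\Lambda P_{k-1}(\Lambda t),\qquad
\widehat{S_\Lambda n}(z)=\hat n\Big(\frac{\Lambda z}{\Lambda+z}\Big)-\hat n(\Lambda).
\end{equation}
For a fixed module, $G\to1$ as $\Lambda\to\infty$. Since $A$ is stable, $\|S_\Lambda n-n\|\to0$.

\section{Full derivation of the convergence of the hierarchy}\label{app:conv}

\subsection{Every level is a lower bound}

Take modules whose kernels converge weakly to $n$. All but finitely many have a kernel $n'$ with
\begin{equation}
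|d'_{ba}(k)-d_{ba}(k)|\le\epsilon\nu\quad(k\le m),\qquad\|(1-e^{-\Lambda t})\,n'\|\le\nu ,
\end{equation}
where the second inequality holds because it is strict for $n$. Put one of them in conservative form and sample it at rate $\Lambda$. The result is a chain that steps at rate $\Lambda$, with balanced fluxes $Q'_{ji}$ that include steps from a state to itself. Its total entering flux is at most $\nu$, and its cost is at most that of the module.

Let $U_i(b,k)$ be the probability that this chain, started in the hidden state $i$, exits to $b$ at step $k$. Put $U_a^+=a^+$ for visible states. Conditioning on the first step gives
\begin{equation}\label{first}
\sum_jQ'_{ji}\,(U_j^+-U_i)=0,\qquad\sum_iQ'_{ia}U_i(b,k)=d'_{ba}(k).
\end{equation}
Label $i$ by rounding each entry of $U_i$ down to a multiple of $\epsilon$. Let $Q$ be the fluxes summed over states with equal labels. Then \eqref{c1} and \eqref{c4} hold. Rounding errors lie in $[0,\epsilon)$, so \eqref{first} implies \eqref{c2} and \eqref{c3}. By the log-sum inequality, the objective \eqref{prog} is at most the cost of the module. Hence $E_\ell\le\bar E(n)$.

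\subsection{The levels converge}

Let $Q$ be feasible, with objective at most $E_\ell+1/\ell$. The objective is finite, so all links of $Q$ are two-way. Discard the labels that are not connected to $V$ by positive fluxes. On the others define the conservative module
\begin{equation}
A_{vu}=\Lambda\Big(\frac{Q_{vu}}{Q_u}-\delta_{vu}\Big),\qquad B_{ua}=Q_{ua},\qquad C_{bu}=\Lambda\frac{Q_{bu}}{Q_u}.
\end{equation}
By \eqref{c1}, its occupations are $Q_u/\Lambda$ and its fluxes are $Q$. Its cost is thus at most $E_\ell+1/\ell$.

Its exit probabilities obey $U_u=\sum_v(Q_{vu}/Q_u)U_v^+$. Comparing with \eqref{c2}, induction on $k$ gives $|U_u(b,k)-u(b,k)|\le k\epsilon$. Its kernel is
\begin{equation}
n^\ell(t)=\sum_{k\ge1}d^\ell(k)\,\Lambda P_{k-1}(\Lambda t),\qquad d^\ell_{ba}(k)=\sum_uQ_{ua}U_u(b,k).
\end{equation}
By \eqref{c3} and \eqref{c4},
\begin{equation}
\sum_{a,b}\sum_{k=1}^m|d^\ell_{ba}(k)-d_{ba}(k)|\le M^2m(m+2)\,\epsilon\nu\equiv\delta_\ell\to0 .
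\end{equation}
Let $\zeta_\ell=\nu-\sum_{ab}\sum_{k=1}^md_{ba}(k)$. For each $t>0$, a Poisson variable of mean $\ell t$ lies in $[1,\ell^2]$ with probability tending to one, so $\zeta_\ell\to0$ by dominated convergence. The terms with $k>m$ sum to at most $\zeta_\ell$ for $d$. By \eqref{c4}, they sum to at most $\zeta_\ell+\delta_\ell$ for $d^\ell$. Each $\Lambda P_{k-1}(\Lambda t)$ has unit integral, and so
\begin{equation}
\|n^\ell-n\|\le2\delta_\ell+2\zeta_\ell+\|S_\ell\,n-n\|\to0 .
\end{equation}
These modules are admissible in the definition of $\bar E$. Thus $\bar E(n)\le\liminf E_\ell$, which proves \eqref{conv}.

Finally, damp the $\ell$th module with $\eta_\ell=\|n^\ell-n\|^{1/2}+1/\ell$. Since $te^{-\eta t}\le1/\eta$, the damped kernels converge to $n$ with the weight $1+t$. Their costs have upper limit at most $\bar E(n)$ by construction, and lower limit at least $\bar E(n)$ by definition. This proves \eqref{strong}.

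\section{Consequences of the convergence}\label{app:cons}

We use two standard facts~\cite{Schilling2012}. The measure $\rho$ that represents a completely monotone function is unique. A finite pointwise limit of completely monotone functions on $(0,\infty)$ is completely monotone. Such functions are also decreasing, convex and bounded by their integral divided by $t$. A sequence with bounded integrals therefore has a subsequence that converges pointwise to a completely monotone function. By polarization, the same holds for matrix functions.

\subsection{The completely monotone bound}

If $\|g-h^j\|\to0$ with $h^j\in\mathcal M$, these facts and the continuity of $g$ show that $g$ is completely monotone. This justifies the strictness claimed after \eqref{cm}.

Now let $h^j$ be the overlaps of the modules in \eqref{strong}. Along a subsequence, $n^j\to n$ almost everywhere and $h^j$ converges pointwise to a completely monotone $h$. Then $0\le h\le g$, so $h\in\mathcal M$. Fatou's lemma applied to \eqref{jensen} gives $\Sigma^{\rm cm}\le\Sigma^{\rm opt}$.

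\subsection{Statistical optimality and the uncertainty relation}

Attach the modules of \eqref{strong} to the visible states. The net fluxes out of the visible states through the module change by amounts that tend to zero and sum to zero. Cancel them by small changes of the fluxes on a spanning tree of the visible links. Then divide all probabilities and fluxes by $\sum_a\pi_a+\|t\,n^j\|$, which tends to one. We obtain finite stationary networks with $\Sigma_j\to\Sigma^{\rm opt}$.

Their visible probabilities and rates converge. Their kernels converge in $\|\cdot\|$, and so do the densities $\sum_a\int_t^\infty n^j_{ba}$ of the initial, incomplete excursion. The visible escape rates are bounded, so the number of observed jumps in a window has Poisson tails, uniformly in $j$. It follows that the observed laws on any finite window converge in total variation. For every $\delta>0$,
\begin{equation}
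{\rm Prob}(\hat\Sigma>\Sigma^{\rm opt}+\delta)=\lim_j{\rm Prob}_j(\hat\Sigma>\Sigma^{\rm opt}+\delta)\le\alpha ,
\end{equation}
and $\delta\to0$ gives \eqref{stat}.

The Poisson tails also make the mean and variance of an observed integrated current $X_T$ converge. The finite-time uncertainty relation~\cite{Horowitz2017} states that $2\langle X_T\rangle^2/(T\,{\rm Var}X_T)\le\Sigma_j$ for the $j$th network. In the limit, the same inequality holds for the true data with $\Sigma^{\rm opt}$ on the right.

\subsection{Strict improvement}

Suppose that $\Sigma^{\rm opt}=\Sigma^{\rm kl}$, and take the modules of \eqref{strong}, with $n^j\to n$ almost everywhere. By \eqref{jensen},
\begin{equation}
\E_j\ge\sum_{a<b}\int_0^\infty\Psi(n^j_{ab},n^j_{ba})\,dt+4\|g^j-h^j\| .
\end{equation}
Fatou's lemma forces $\|g^j-h^j\|\to0$. Along a subsequence, $h^j\to g$ almost everywhere.

For real $\kappa$, let $h^{j,\kappa}_{ba}(t)$ be the integral of $\N^{1/2+i\kappa}\tilde\N^{1/2-i\kappa}$ at fixed endpoints and duration. This weight is generated by a Hermitian matrix, with off-diagonal entries $A_{ll'}^{1/2+i\kappa}A_{l'l}^{1/2-i\kappa}$, and by mutually adjoint entry and exit matrices. Hence $f^\dagger h^{j,\kappa}f$ is completely monotone for every complex vector $f$.

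At fixed $a,b,t$ with $g^j_{ba}>0$, the functions $p=\N/n^j_{ba}$ and $\tilde p=\tilde\N/n^j_{ab}$ are probability densities with $\int\sqrt{p\tilde p}=h^j_{ba}/g^j_{ba}$. Use $|e^{ix}-1|\le|x|$, then $\sqrt{p\tilde p}\,|\ln(p/\tilde p)|\le|p-\tilde p|$, and then the Cauchy--Schwarz bound $\int|p-\tilde p|\le2[1-(\int\sqrt{p\tilde p})^2]^{1/2}$. This gives
\begin{equation}
\Big|h^{j,\kappa}_{ba}-\big(n^j_{ba}/n^j_{ab}\big)^{i\kappa}h^j_{ba}\Big|\le2|\kappa|\sqrt{(g^j_{ba})^2-(h^j_{ba})^2}\to0 .
\end{equation}
For every $\kappa$, the matrix with entries $g_{ba}(n_{ba}/n_{ab})^{i\kappa}$ is therefore the Laplace transform of a positive semidefinite matrix measure.

Its diagonal entries are the $n_{aa}$, which have rational Laplace transforms. The diagonal measures are thus carried by a finite set that does not depend on $\kappa$. By positivity, so are the off-diagonal ones.

Now fix a pair with $n_{ba}\not\equiv0$. Then $n_{ba}$ and $n_{ab}$ are positive for $t>0$, and we have shown that the functions $(n_{ba}/n_{ab})^{i\kappa}$, $\kappa\in\mathbb R$, span a finite-dimensional space. If the continuous function $\ln(n_{ba}/n_{ab})$ were not constant, its range would contain an interval, and these functions would be linearly independent. So every ratio $n_{ba}/n_{ab}$ is constant, and $\Sigma^{\rm kl}=\Sigma^{\rm ip}$. This proves \eqref{strict}.

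\section{Full derivation of the exact realization}\label{app:exact}

Let $n$ be a regular kernel, realized by a module of cost $\E$, and write $n_\eta=e^{-\eta t}n$. We prove $E(n)\le\bar E(n)$ in three steps.

\subsection{Undoing a damping is cheap}

For $\delta>0$, let $x=\sqrt{1+\delta}$ and
\begin{equation}
A'=\frac\eta2\begin{pmatrix}-1&1\\1&-1\end{pmatrix},\qquad
B'=\frac1{\sqrt2}\begin{pmatrix}x+1\\x-1\end{pmatrix},\qquad
C'=\frac1{\sqrt2}\begin{pmatrix}x-1&x+1\end{pmatrix}.
\end{equation}
Then $C'e^{A't}B'=1+\delta-e^{-\eta t}\equiv\chi(t)$. The module $(A\otimes1+1\otimes A',B\otimes B',C\otimes C')$ has the kernel $\chi n$. Its weights factorize. Since $A'$ is symmetric, the second factor contributes at most $L_\delta=2\ln[(x+1)/(x-1)]$ to $\ln(\N/\tilde\N)$. The cost is therefore at most $\frac12\int\chi\,\Psi(\N,\tilde\N)+L_\delta\|\chi n\|$, with $\N$ the original weight. By dominated convergence,
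\begin{equation}\label{step1}
\limsup_{\eta\to0}E\big((1+\delta)n-n_\eta\big)\le\delta\,(\E+\nu L_\delta).
\end{equation}
The right side tends to zero with $\delta$.

\subsection{Small, rapidly decaying errors can be absorbed}

Let $\Gamma$ be a circle in the half-plane ${\rm Re}\,z<-\lambda_0$. Let $e^j(t)$ be real matrix functions whose Laplace transforms are strictly proper rational functions, have all their poles inside $\Gamma$, and tend to zero uniformly on $\Gamma$. Their degrees may be unbounded. We claim that, for every $\delta>0$,
\begin{equation}\label{step2}
\limsup_{j\to\infty}E(\delta n+e^j)\le\delta E(n).
\end{equation}
It suffices to find a constant $c_\Gamma$ such that $E(n+e)\le c_\Gamma$ for all such $e$ that are small enough on $\Gamma$. For then \eqref{subadd} gives $E(\delta n+e^j)\le(\delta-\delta')E(n)+\delta'c_\Gamma$ for $0<\delta'<\delta$ and large $j$. Below, inequalities between matrices are entrywise, and the constants $c,c_1,\dots$ depend only on $n$ and $\Gamma$.

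{\it Expansion.} Write $e^{\lambda_0t}n(t)=R+\rho(t)$, where $\rho$ decays exponentially. By \eqref{reg}, $R+\rho(t)\ge c>0$ for all $t\ge0$. Choose $\theta>0$ so small that $\Gamma$ lies in ${\rm Re}\,z<-\lambda_0-\theta$, that $e^{\theta t}\rho(t)$ decays exponentially, and that
\begin{equation}
R'=R\,(1+\theta\,\one\one^{\sf T})^{-1}\quad\text{satisfies}\quad R'+e^{\theta t}\rho(t)\ge\tfrac34c\quad(t\ge0).
\end{equation}
In particular $R'\ge\frac34c$. There are real matrices $X$, $Y$ and a stable $F$ with
\begin{equation}
f(t)\equiv e^{\theta t}\big[\rho(t)+e^{\lambda_0t}e(t)\big]=Ye^{Ft}X .
\end{equation}
We take $F$ block diagonal, with a minimal block for each of the two terms. Put $K=1+F/\Lambda$ and $f_k=YK^kX$.

The part of $f_k$ due to $\rho$ is the Euler approximation of a fixed stable linear system. As $\Lambda\to\infty$, it approaches $e^{\theta k/\Lambda}\rho(k/\Lambda)$ uniformly in $k$. The part due to $e$ is
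\begin{equation}
\frac1{2\pi i}\oint_\Gamma\Big(1+\frac{z+\lambda_0+\theta}\Lambda\Big)^k\hat e(z)\,dz .
\end{equation}
Fix $\Lambda$, depending only on $n$ and $\Gamma$, so large that the Euler error is at most $c/8$, the bracket has modulus below one on $\Gamma$, and $K$ has spectral radius below one. For $e$ small enough on $\Gamma$, we then have $R'+f_k\ge c/2$ and $|f_k|\le c_1$ for all $k$.

{\it A finite chain.} We close this sequence with an invariant polytope, following the method of O'Cinneide~\cite{OCinneide1990}. In a suitable norm, $K$ contracts by a factor $\varrho\in(0,1)$. Any polytope $\Pi$ lying between the balls of radii $\varrho s$ and $s$ then satisfies $K\Pi\subset\Pi$. Take $s$ so small that $|Yx|\le c/4$ on $\Pi$. Choose $k_*\ge1$ so large that $\Pi$ contains every column of $K^{k_*}X$ and has at most $2^{k_*}$ vertices.

Fix a visible state $a$, and let $X_a$ be the corresponding column of $X$. Introduce nodes $z$, each with a vector $x_z$ and a depth $|z|$. There is one node with vector $K^kX_a$ and depth $k$ for each $0\le k<k_*$. There is one node of depth $k_*$ for each vertex of $\Pi$. Every $Kx_z$ is either the vector of the next node or a convex combination of vertices. So there is a column-stochastic matrix $T$, raising the depth by at most one, with $\sum_{z'}T_{z'z}x_{z'}=Kx_z$. If the chain steps with $T$ at rate $\Lambda$ from the node of depth zero, the mean of $y_z=Yx_z$ at time $t$ is column $a$ of $f(t)$.

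{\it Making all links two-way.} Take two copies $(z,\pm)$ of the chain, with $T$ acting within each copy. Put
\begin{equation}
C_{b,(z,+)}=R'_{ba}+y_z(b),\qquad C_{b,(z,-)}=R'_{ba}-\kappa\,y_z(b).
\end{equation}
A small $\kappa>0$, independent of $e$, ensures $c/2\le C\le c_2$. Define a probability distribution by $\mu(z,-)\propto4^{-|z|}$ and $\mu(z,+)=\kappa\,\mu(z,-)$. Since $1\le\sum_z4^{-|z|}\le2$, we have $\mu(z,\pm)\ge4^{-|z|}/c_3$. The mean depth under $\mu$ is at most $\frac49+k_*2^{-k_*}<1$. Complete the module by
\begin{equation}
A=\Lambda(T-1)+\theta(\mu\one^{\sf T}-1)-\lambda_0,\qquad B_{i,a'}=\delta_{aa'}\,\delta_{i,(0,+)}+\theta\mu(i).
\end{equation}
All its links have positive rates, and $A$ is stable because its columns sum to $-\lambda_0$.

The matrix $A+\lambda_0$ generates the chain with resets to $\mu$ at rate $\theta$. Starting from $\mu$, or after any reset, the terms in $y$ cancel between the two copies, and the mean of $C_{b,\cdot}$ is $R'_{ba}$ at all times. The entry $(b,a')$ of the kernel is therefore
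\begin{equation}
e^{-\lambda_0t}\Big\{\delta_{aa'}\big[R'_{ba}+e^{-\theta t}f_{ba}(t)\big]+\theta R'_{ba}\Big\}.
\end{equation}
Summing over the $M$ modules, one for each $a$, gives $e^{-\lambda_0t}(R+e^{-\theta t}f)=n+e$ exactly.

{\it Cost.} The off-diagonal entries of $A$ and the entries of $B$ and $C$ are bounded above. Every entry that leads into a hidden state $i$ is at least $\theta\mu(i)$, and $C\ge c/2$. Hence an excursion through $i_1,\dots,i_N$ has
\begin{equation}
\ln(\N/\tilde\N)\le c_4\sum_l\big(1+|i_l|\big).
\end{equation}
Steps and resets together occur at rate $\Lambda+\theta$. After $k$ such events the mean depth is at most $1+k$. Given $k$ events in total, the mean of the right side is thus at most $c_4(k+1)(k+2)$. Averaging over the Poisson variable $k$ bounds the total cost by
\begin{equation}
c_\Gamma=c_5\int_0^\infty(1+t)^2e^{-\lambda_0t}\,dt .
\end{equation}
This does not depend on $e$ or on the number of states used, which proves \eqref{step2}.

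\subsection{Repairing a cheap approximate module}

Fix $\eta>0$ and rates $\lambda_0<\lambda_1<\lambda_2<\lambda_3=\lambda_0+\eta$. Damp the modules of \eqref{strong} by $\eta$ and put them in conservative form. Choose $T_j\to\infty$ such that their kernels are within $e^{-\lambda_3T_j}$ of $n_\eta$ in $\|\cdot\|$. For $t\le T_j$, the excursions longer than $t$ then have total weight at most $c_6e^{-\lambda_3t}$, with $c_6$ independent of $j$.

Call a hidden state {\it slow} if the probability of staying hidden for a time $T_j$, starting from it, exceeds $e^{-\lambda_2T_j}$. By the strong Markov property, the excursions that visit a slow state have weight at most $c_6e^{-(\lambda_3-\lambda_2)T_j}\to0$. Delete the slow states. The resulting kernels $\check n^j$ still converge to $n_\eta$ in $\|\cdot\|$.

Write $t=s+kT_j$ with $0\le s<T_j$. Apply the Markov property at the times $s,s+T_j,\dots,s+(k-1)T_j$, when a surviving excursion is not in a slow state. The surviving excursions longer than $t$ have weight at most
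\begin{equation}
c_6\,e^{-\lambda_3s}e^{-\lambda_2kT_j}\le c_6\,e^{-\lambda_2t}.
\end{equation}
The Laplace transforms of the $\check n^j$ therefore have no poles in ${\rm Re}\,z\ge-\lambda_1$, and converge there uniformly to that of $n_\eta$.

Now sample at a rate $\Lambda$, and consider
\begin{equation}\label{split}
\begin{split}
(1+3\delta)\,n={}&\big[(1+\delta)n-n_\eta\big]+\big[\delta n+n_\eta-S_\Lambda n_\eta\big]\\
&+\big[\delta n+S_\Lambda n_\eta-S_\Lambda\check n^j\big]+S_\Lambda\check n^j .
\end{split}
\end{equation}
We bound the terms from right to left, letting $j\to\infty$, then $\Lambda\to\infty$, then $\eta\to0$.

The last term arises from damping, deletion and sampling. Its cost is at most $\E_j\to\bar E(n)$.

For the third bracket, the map $z\mapsto\Lambda z/(\Lambda+z)$ sends the exterior of the disc with diameter $[-\Lambda,-\Lambda\lambda_1/(\Lambda+\lambda_1)]$ into ${\rm Re}\,z>-\lambda_1$. For large $\Lambda$ this disc lies in ${\rm Re}\,z<-\lambda_0$. By \eqref{S}, the errors $S_\Lambda n_\eta-S_\Lambda\check n^j$ meet the hypotheses of \eqref{step2} as $j\to\infty$, with $\Gamma$ a slightly larger circle. This bracket contributes at most $\delta E(n)$.

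For the second bracket, the matrices that realize $S_\Lambda n_\eta$ converge as $\Lambda\to\infty$ to $(A-\eta,B,C)$, the damped version of the fixed module realizing $n$. Choose a circle in ${\rm Re}\,z<-\lambda_0$ that encloses the spectrum of $A-\eta$. Then \eqref{step2} applies to $n_\eta-S_\Lambda n_\eta$, and this bracket also contributes at most $\delta E(n)$.

The first bracket is covered by \eqref{step1}. Applying \eqref{subadd} to \eqref{split}, we find
\begin{equation}
(1+3\delta)E(n)\le\delta(\E+\nu L_\delta)+2\delta E(n)+\bar E(n).
\end{equation}
Letting $\delta\to0$ gives $E(n)\le\bar E(n)$, which proves \eqref{nogap}.

\section{Calculations for the four-state network}\label{app:ex}

At stalling, with the hidden states ordered as $3,4$,
\begin{equation}
A=\begin{pmatrix}-12&5\\8&-13\end{pmatrix},\qquad
B=\frac{28}{99}\begin{pmatrix}0&10\\2&1\end{pmatrix},\qquad
C=\begin{pmatrix}0&2\\4&6\end{pmatrix}.
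\end{equation}
Let $\omega=\sqrt{161}/2$, $c(t)=e^{-25t/2}\cosh\omega t$ and $s(t)=e^{-25t/2}\sinh(\omega t)/\omega$. Then
\begin{equation}
n(t)=\frac{28}{99}\begin{pmatrix}4c-2s&2c+159s\\12c+34s&46c+517s\end{pmatrix},
\end{equation}
from which $\nu$, $g_0$ and $\lambda_0$ follow.

To bound $\Sigma^{\rm kl}$, note that $n_{21}-n_{12}=\frac{280}{99}\,\dot s$. The function $s$ rises from zero to a single maximum, which is below $0.031$, and then decays to zero. The ratio $n_{21}/n_{12}$ decreases from $6$ to $(12\omega+34)/(2\omega+159)>0.64$. Splitting the integral at the maximum of $s$ gives
\begin{equation}
\Sigma^{\rm kl}\le\frac{280}{99}\times0.031\times\ln\frac6{0.64}<0.2 .
\end{equation}

The bound of~\cite{Skinner2021b} is $\nu$ times the least entropy production per excursion that is compatible with the ratio $\langle t^2\rangle/\langle t\rangle^2$ of the hidden dwell time. Any network with the same ratio bounds it from above. Here
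\begin{equation}
\sum_{a,b}\hat n_{ab}(z)=\frac{28}{99}\,\frac{64z+1508}{z^2+25z+116},\qquad\frac{\langle t^2\rangle}{\langle t\rangle^2}\approx1.9149 .
\end{equation}
A three-state ring with rates proportional to $1\pm y$ and one visible state has the ratio $6/(3+y^2)$, and produces entropy $6y\,{\rm artanh}\,y$ per excursion. Matching the ratio gives $y\approx0.3652$ and an entropy below $0.84$ per excursion. The variance bound is therefore less than $0.84\,\nu<3.1$.

\end{document}
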